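\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\title{Universality of time-dependent damping and sharp conditions for uniform stabilization of the wave equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Zb}{\mathbb{Z}}
\newcommand{\Tb}{\mathbb{T}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\Ac}{\mathcal{A}}
\newcommand{\Bc}{\mathcal{B}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Rc}{\mathcal{R}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\p}{\partial}
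\newcommand{\e}{\varepsilon}
\newcommand{\nm}[1]{\left\| #1 \right\|}
\newcommand{\av}[1]{\langle #1 \rangle}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\maketitle

\begin{abstract}
Exponential decay of damped waves is governed by geometric control, even when the damping depends on time. This paper determines what else a time-dependent damping can do. On any compact manifold of dimension at least two, every contraction of the energy space is shown to be a strong limit of damped wave propagators. The damping is nonnegative, arbitrarily small, and supported in any prescribed open set. On a closed manifold, all compact contractions are norm limits exactly when that set satisfies the geometric control condition. This gives a necessary and sufficient condition for a sequence of damping windows to force uniform stabilization. It also shows that adding a small damping can destroy uniform stabilization, which therefore has no characterization of geometric control type. The proof uses an oscillating damping to store the energy of a solution in high frequency waves, and later to release it in a prescribed form.
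\end{abstract}

\section{Introduction}
Let $(\Omega,g)$ be a smooth, compact, connected Riemannian manifold of dimension $d$. If $\p\Omega\neq\emptyset$, we impose the Dirichlet or the Neumann condition. A \emph{damping} is a measurable function $W(x,t)\geq 0$ which is bounded on bounded time intervals. We study real solutions of
\begin{equation}\label{DWE}
(\p_t^2-\Delta_g+2W(x,t)\p_t)u=0,
\end{equation}
whose energy is
$$
E(u,t)=\frac12\int_\Omega |\nabla_g u|^2+|\p_t u|^2\,dx .
$$
Let $\Hc$ be the Hilbert space of data $(u,\p_tu)$, normed so that $E=\frac12\nm{\cdot}^2$. Let $U_W(t,s)$ be the propagator of \eqref{DWE} on $\Hc$. It is a contraction, meaning that $\nm{U_W(t,s)}\leq1$. We call $W$ \emph{uniformly stabilizing} if $\nm{U_W(t,0)}\to0$ as $t\to\infty$.

Suppose for a moment that $\p\Omega=\emptyset$. A continuous autonomous damping is uniformly stabilizing if and only if every geodesic meets $\{W>0\}$ \cite{Ral69,RT74}. This is the geometric control condition (GCC). For bounded, uniformly continuous $W(x,t)$, Kleinhenz \cite{Kle23} proved that a time-dependent GCC characterizes exponential decay which is uniform in the starting time. To treat slower rates he introduced
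$$
\Sigma(t)=\inf_\gamma\int_0^tW(\gamma(s),s)\,ds,
$$
where $\gamma$ ranges over unit-speed geodesics. He showed that uniform stabilization requires $\Sigma(t)\to\infty$. He also obtained the rate $\exp(-c\Sigma(t))$ when $W$ is comparable to a decreasing function of $t$ times a damping satisfying the time-dependent GCC.

It is natural to ask whether some condition of this kind characterizes uniform stabilization in general. Behind this lies a more basic question: apart from the decrease of energy, what restrictions are there on the propagator of \eqref{DWE}? Our main result is that, in the strong operator topology, there are none. Throughout, $\omega$ is an arbitrary nonempty open subset of the interior of $\Omega$.

\begin{theorem}\label{thm:main}
Let $d\geq2$ and let $K$ be a linear operator on $\Hc$ with $\nm K\leq1$. For any $v_1,\dots,v_N\in\Hc$, $m\in\mathbb N$ and $\e>0$, there exist $T>0$ and a damping $W\in C_c^\infty(\omega\times(0,T))$ with $\nm W_{C^m}\leq\e$, such that
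$$
\nm{U_W(T,0)v_l-Kv_l}\leq\e,\qquad l=1,\dots,N.
$$
\end{theorem}

\begin{remark}
\begin{enumerate}
\item Taking $N=1$, the closure of the set of states reachable from $v$ by damping alone is the whole ball $\{v':\nm{v'}\leq\nm v\}$. For instance, a weak damper in a small ball can turn any eigenmode into any other, losing as little energy as we please.
\item No assumption is made on the geodesics, the spectrum or the boundary. The theorem is false on the circle, see Section \ref{s:circle}.
\item The time $T$ depends on all of the data, and we do not estimate it.
\end{enumerate}
\end{remark}

Uniform stabilization concerns the operator norm. In that topology geometric control reappears, and it is the only obstruction to approximating compact contractions.

\begin{theorem}\label{thm:norm}
Let $d\geq2$ and $\p\Omega=\emptyset$. The following are equivalent.
\begin{enumerate}
\item Every geodesic meets $\omega$.
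\item Every compact operator $K$ on $\Hc$ with $\nm K\leq1$ is a limit in operator norm of propagators $U_W(T,0)$, with $T>0$ and $0\leq W\in C_c^\infty(\omega\times(0,T))$.
\end{enumerate}
\end{theorem}

We now turn to conditions for uniform stabilization. The usual way to prove decay is to estimate the energy lost in each of a sequence of time windows. Let $W_k$, $k\geq1$, be bounded dampings on $\Omega\times[0,T_k]$, and put $U_k=U_{W_k}(T_k,0)$. Define the observability constants
$$
\Oc_k=\inf_\psi\frac1{E(\psi,0)}\int_0^{T_k}\int_\Omega W_k|\p_t\psi|^2\,dx\,dt,
$$
where $\psi$ ranges over undamped waves of nonzero energy. We say that $W$ \emph{contains} the sequence $(W_k)$ if there are times $s_k\geq0$, with $s_k+T_k\leq s_{k+1}$, such that $W(\cdot,s_k+t)=W_k(\cdot,t)$ for $0\leq t\leq T_k$. Clearly then
\begin{equation}\label{product}
\nm{U_W(s_k+T_k,0)}\leq\prod_{j\leq k}\nm{U_j}.
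\end{equation}
The next theorem shows that this bound is optimal, for every sequence of windows.

\begin{theorem}\label{thm:windows}
Let $d\geq2$.
\begin{enumerate}
\item For every $\e\in(0,1)$ and $v\in\Hc\setminus\{0\}$ there is a damping $W$ containing $(W_k)$, with $s_k\to\infty$, such that
$$
\nm{U_W(t,0)v}\geq(1-\e)\nm v\prod_{j\leq k}\nm{U_j},\qquad 0\leq t\leq s_{k+1}.
$$
In the gap $I$ before the $k$th window, $W\in C_c^\infty(\omega\times I)$ and its $C^k$ norm is at most $\e/k$.
\item All dampings containing $(W_k)$ are uniformly stabilizing if and only if $\prod_k\nm{U_k}=0$. If $T_k\nm{W_k}_{L^\infty}$ is bounded, this holds if and only if $\sum_k\Oc_k=\infty$.
\end{enumerate}
\end{theorem}

For an individual damping, the question raised above has a negative answer.

\begin{theorem}\label{thm:monotone}
Let $d\geq2$ and $\e\in(0,1)$. There are smooth dampings $h(t)$ and $w(x,t)\leq\e$, which tend to $0$ with all their derivatives as $t\to\infty$, and with $w$ supported in $\omega\times(0,\infty)$, such that
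\begin{enumerate}
\item $h$ is uniformly stabilizing,
\item for $W=h+w$, some solution of \eqref{DWE} has $E(u,t)\geq(1-\e)E(u,0)>0$ for all $t\geq0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Lower bounds on integrals of $W$ along geodesics, and observability inequalities with weight $W$, remain true when $W$ is increased. By Theorem \ref{thm:monotone}, no condition with this property is equivalent to uniform stabilization, on any manifold with $d\geq2$. We do not give a different criterion which decides each individual $W$.
\end{remark}

Finally, an explicit example shows that almost maximal growth of $\Sigma$ does not imply any decay.

\begin{theorem}\label{thm:linear}
Let $\Omega=\Rb^d/\Zb^d$ with $d\geq1$, and let $\e\in(0,1)$. There is a smooth damping $0\leq W\leq1$, with all derivatives bounded, and a solution $u$ of \eqref{DWE}, such that
$$
\liminf_{t\to\infty}\frac{\Sigma(t)}t\geq1-\e,\qquad\qquad E(u,t)\geq(1-\e)E(u,0)>0\quad\text{for all }t\geq0 .
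$$
\end{theorem}

The idea behind Theorem \ref{thm:main} is as follows. A damper exerts the force $-2W\p_tu$ and absorbs the power $2W|\p_tu|^2$. Near the zeros of $\p_tu$ it can therefore push in either direction at almost no cost. By adding oscillations with small energy and tall peaks, we place such zeros near every point. The damper can then pass energy back and forth between the solution and the oscillations, which serve as a reservoir. We absorb the initial state into this reservoir and emit the target state from it. The oscillations need not be present in the initial data: their initial energy is small, and the propagator is a contraction.

\subsection{Functional Analysis Framework}
We take $\Hc=H\times L^2(\Omega)$, where $H=H_0^1(\Omega)$ for the Dirichlet condition and $H=H^1(\Omega)/\Rb$ otherwise. The second component of a state is called its \emph{velocity}. Equation \eqref{DWE} reads $Y'=\Ac Y-\Bc_WY$, where
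$$
\Ac(u_0,u_1)=(u_1,\Delta_gu_0),\qquad \Bc_W(u_0,u_1)=(0,2Wu_1).
$$
The operator $\Ac$ is skew-adjoint, and we write $S(t)=e^{t\Ac}$ and $\Box=\p_t^2-\Delta_g$. For a damping $W$ and $Y\in C^1([0,T];\Hc)\cap C([0,T];D(\Ac))$, Duhamel's formula gives
\begin{equation}\label{duhamel}
\nm{U_W(T,0)Y(0)-Y(T)}\leq\int_0^T\nm{Y'-\Ac Y+\Bc_WY}\,dt .
\end{equation}
The constant here is $1$, however large $W$ is. In the same way, $U_W(T,0)$ depends continuously in norm on the damping $W\in L^1_tL^\infty_x$.

For an eigenvalue $\lambda^2$ of $-\Delta_g$, with $\lambda\geq0$, let $\Hc_\lambda$ consist of the states whose components lie in the eigenspace. We call $\lambda$ a \emph{frequency}. A \emph{finite state} is a finite sum of elements of these spaces, and finite states are dense in $\Hc$. Operators act componentwise on $v\in\Hc^N$. We write $\nm v^2=\sum\nm{v_l}^2$, and $\Gamma(v)$ for the Gram matrix of $v_1,\dots,v_N$.

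\subsection{Literature Review}
The autonomous theory goes back to \cite{Ral69,RT74}, with \cite{BLR92} treating boundaries and \cite{Leb96} the best decay rate. Time-periodic damping is studied in \cite{RT75,LRLTT17,PS19}. The closest work to ours is \cite{Kle23}. Its decay rates come from \eqref{product} and from the comparison of damped and undamped waves in \cite{Har89,PS19}. Theorem \ref{thm:windows} shows that this method extracts all of the information in the windows. Theorem \ref{thm:linear} shows that the rate $\exp(-c\Sigma(t))$ of \cite{Kle23} does not extend to general smooth damping.

It is well known that short pulses of damping barely affect a mode whose velocity vanishes during the pulses, see \cite{PuSe94,HMV05}. Ghisi, Gobbino and Haraux \cite{GGH16} use carefully timed pulses to accelerate decay. We use the same observation in Sections \ref{s:norm}, \ref{s:stab} and \ref{s:examples}. It is also classical that a damping which grows too quickly can prevent decay \cite{AI76}. In contrast, the dampings in Theorem \ref{thm:monotone} tend to zero.

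Theorem \ref{thm:main} is a statement of bilinear control theory, a subject going back to \cite{BMS82}. For approximate controllability of bilinear wave equations see \cite{Kha10,Ouz19,Poz23,BPP26}. In those works the control can supply energy. We know of no earlier result of this type for a purely dissipative control.

Moving a vector by many nearly lossless contractions is the Zeno effect of \cite{AV80}. It also underlies the divergent products of projections in \cite{KM14}. There the contractions may be chosen freely, while here they must come from a local damping. Our use of oscillations to absorb a defect in an energy inequality is inspired by \cite{Nas54,DLS09}. The multiphase expansions are of the kind studied in \cite{JMR93}.

\subsection{Outline}
Section \ref{s:weak} removes the restriction that $W$ be small. Section \ref{s:average} finds the forces that a nonnegative damping can exert on average. Section \ref{s:reservoir} uses these forces to imitate a damping of either sign. Theorems \ref{thm:main} and \ref{thm:norm} are proved in Section \ref{s:proofs}, and Theorems \ref{thm:windows} and \ref{thm:monotone} in Section \ref{s:stab}. Section \ref{s:examples} contains the proof of Theorem \ref{thm:linear} and the counterexample on the circle. Appendix \ref{s:appendix} recalls two standard facts.

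\section{Replacing strong damping by weak damping}\label{s:weak}
The dampings constructed below are large. In this section we show that a weak damping can imitate them, by acting each time the undamped flow nearly returns to its starting point.

Fix $m$ and $\e$. Call a damping $W\in C_c^\infty(\omega\times(0,T))$ \emph{admissible} if $\nm W_{C^m}\leq\e$. Let $\Sc$ be the strong closure of the set of all $U_W(T,0)$ with $T>0$ and $W$ admissible. Theorem \ref{thm:main} asserts that $\Sc$ contains every contraction.

Admissible dampings can be concatenated, and multiplication of contractions is strongly continuous. Hence $\Sc$ is a semigroup. By Dirichlet's theorem on simultaneous approximation, there are $t_n\to\infty$ with $S(t_n)\to I$ strongly. Since $S(t+t_n)\in\Sc$ for large $n$, we have $S(t)\in\Sc$ for every real $t$.

\begin{lemma}\label{l:weak}
If $W\in C_c^\infty(\omega\times[0,T])$ is any damping, then $U_W(T,0)\in\Sc$.
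\end{lemma}
\begin{proof}
Fix a large $n$ and let $t_k=kT/n$. After an arbitrarily small change in $L^1_tL^\infty_x$, which does not increase $\nm W_{L^\infty}$, we may assume that $W$ vanishes near each $t_k$. Set
$$
I_k(W)=S(-t_{k+1})U_W(t_{k+1},t_k)S(t_k),\qquad G_k=\int_{t_k}^{t_{k+1}}S(-t)\Bc_{W(t)}S(t)\,dt .
$$
Iterating Duhamel's formula gives, for every integer $l\geq1$,
$$
I_k(W/l)=I-l^{-1}G_k+O((nl)^{-2})
$$
in norm, with constants depending only on $T\nm W_{L^\infty}$. Since $\nm{G_k}=O(n^{-1})$, it follows that $I_k(W/l)^l=I_k(W)+O(n^{-2})$ uniformly in $l$.

For large $l$, the restriction of $W/l$ to $(t_k,t_{k+1})$ is admissible after a translation in time, so $I_k(W/l)^l\in\Sc$. Therefore $U_W(T,0)=S(T)I_{n-1}(W)\cdots I_0(W)$ is within $O(n^{-1})$ of $\Sc$ in norm. Now let $n\to\infty$.
\end{proof}

\section{Average forces exerted by a nonnegative damping}\label{s:average}
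In this section we work at a single point of space-time, where the velocity of $N$ solutions is a constant plus $n$ independent oscillations. We show that the only restriction on the resonant part of the damping force is that it dissipates energy on average.

Let $\Tb=\Rb/2\pi\Zb$. Tori carry their probability measures, and $\av{\cdot}$ denotes the mean. A \emph{profile of height $L$} is a smooth $p:\Tb\to\Rb$ with range $[-L,L]$, such that $\av p=0$, $\av{p^2}=1$, and $p'\neq0$ on the arcs $(0,\pi)$ and $(\pi,2\pi)$. Normalizing $\cos^k\theta+k^{-1}\cos\theta$, for large odd $k$, gives profiles of arbitrarily large height.

Given such a profile and column vectors $a,b_1,\dots,b_n\in\Rb^N$, define
$$
V(\theta)=a+\sum_{i=1}^np(\theta_i)b_i,\qquad\theta\in\Tb^n.
$$
We make two assumptions.
\begin{enumerate}
\item[(A1)] There are three disjoint sets of indices for which the corresponding $b_i$ form a basis of $\Rb^N$.
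\item[(A2)] For each $i$ and $s\in(-L,L)$, there is $\xi\in(-L,L)^n$ with $\xi_i=s$ and $a+\sum_l\xi_lb_l=0$.
\end{enumerate}
Let $\Lc\subset L^2(\Tb^n;\Rb^N)$ be the closed subspace of functions $\sum_iZ_i(\theta_i)$, and let $\Pi$ be the orthogonal projection onto $\Lc$. Thus $\Pi$ keeps the Fourier modes $k\in\Zb^n$ with at most one nonzero entry.

\begin{lemma}\label{l:average}
Assume (A1) and (A2). Let $G\in\Lc$, and suppose the matrix $P=\av{GV^{\top}}$ is symmetric and positive semidefinite. Then $G$ is in the $L^2$ closure of
$$
\{\Pi(wV):w\in C^\infty(\Tb^n),\ w\geq0\}.
$$
\end{lemma}
\begin{proof}
The set in question is a convex cone. If the conclusion fails, the Hahn--Banach theorem gives $Z=\sum Z_i(\theta_i)$ with $\av{Z\cdot G}<0$ and $\av{wZ\cdot V}\geq0$ for all smooth $w\geq0$. Thus
\begin{equation}\label{sign}
Z\cdot V\geq0\quad\text{almost everywhere.}
\end{equation}
We will show that $Z=CV$ for a constant matrix $C$.

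1) Choose one of the two arcs for each $\theta_i$. On their product, $\xi_i=p(\theta_i)$ are coordinates with range $(-L,L)^n$. In these coordinates $V=a+\sum\xi_ib_i$ and $Z=\sum f_i(\xi_i)$, with $f_i\in L^1_{\rm loc}$. By (A1) and (A2), the set
$$
X=\{\xi\in(-L,L)^n:V(\xi)=0\}
$$
is a nonempty open subset of an affine space of codimension $N$, and each $\xi_i$ maps $X$ onto $(-L,L)$. In particular $Z$ has a well defined restriction to $X$.

Choose a linear map $\eta:\Rb^N\to\Rb^n$ with $\sum\eta_i(y)b_i=y$, so that $V(\xi+\eta(y))=y$ for $\xi\in X$. Let $X'\Subset X$ be open. By continuity of translation of the $f_i$ in $L^1_{\rm loc}$, the map $y\mapsto Z(\cdot+\eta(y))\in L^1(X')$ is continuous near $y=0$. By \eqref{sign} and Fubini's theorem,
$$
y\cdot Z(\xi+\eta(y))\geq0\quad\text{for almost every }\xi\in X'.
$$
This holds for almost every small $y$, and so by continuity for all small $y$. Replace $y$ by $\pm sy$, divide by $s$ and let $s\downarrow0$. We conclude that $Z=0$ almost everywhere on $X$.

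2) Fix $i$. Two of the bases in (A1) do not use the index $i$. They give vectors $\zeta,\zeta'$ tangent to $X$, with $\zeta_i=\zeta_i'=1$ and $\zeta_l\zeta_l'=0$ for $l\neq i$. Apply $\p_\zeta\p_{\zeta'}$, in the sense of distributions on $X$, to the identity $\sum f_l(\xi_l)=0$. This gives $f_i''=0$ on $(-L,L)$. Hence $Z$ is affine in $\xi$. As it vanishes on $X$, we have $Z=CV$ for some matrix $C$, and $f_l'=Cb_l$.

Changing the $i$th arc does not change $f_l'$ for $l\neq i$, and these $b_l$ span $\Rb^N$. So $C$ does not depend on the choice of arcs, and $Z=CV$ on $\Tb^n$.

3) Since $V$ takes every value near $0$, \eqref{sign} gives $y\cdot Cy\geq0$ for all $y$. As $P$ is symmetric and positive semidefinite, $\av{Z\cdot G}=\tr(CP)\geq0$. This is a contradiction.
\end{proof}

\section{Storing energy in oscillations}\label{s:reservoir}
In this section we combine Lemma \ref{l:average} with geometric optics. We show that a nonnegative damping can imitate a damping of either sign, provided a reservoir of high frequency waves balances the energy.

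\subsection{Reservoirs}
Fix $x_0\in\omega$ and a geodesically convex neighborhood of $x_0$ in $\omega$. In it, choose points $y_1,\dots,y_d\neq x_0$ such that the gradients of $\phi_l=\dist(\cdot,y_l)$ form a basis at $x_0$. Let $B$ be a small coordinate ball around $x_0$. Then the $\phi_l$ are smooth near $\overline B$, satisfy $|\nabla\phi_l|=1$, and their gradients form a basis at every point of $\overline B$. This remains true when the centers $y_l$ are moved slightly, and we call any $d$-tuple obtained in this way a \emph{frame}.

There are arbitrarily many frames with distinct centers. If $y\neq y'$, then $\nabla\dist(\cdot,y)=\pm\nabla\dist(\cdot,y')$ only on the geodesic through $y$ and $y'$. Since $d\geq2$, this is a null set.

\begin{definition}\label{d:reservoir}
A \emph{reservoir} on $[0,T]$ consists of the following data.
\begin{enumerate}
\item Finitely many nonzero vectors $\nu_\alpha$ spanning $\Rb^N$, and for each $\alpha$ a frame $(\phi_{\alpha,l})_{l=1}^d$, with all centers distinct. For an index $i=(\alpha,l,\sigma)$, where $\sigma=\pm1$, we write $\nu_i=\nu_\alpha$ and $\phi_i=\sigma\phi_{\alpha,l}$. The indices with a given $\alpha$ form a \emph{group}.
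\item Amplitudes $\beta_i=\rho(x)\tilde\beta_i(x,t)$. Here $0\leq\rho\in C_c^\infty(B)$, each $\tilde\beta_i$ is smooth and positive on $\overline B\times[0,T]$, and $\tilde\beta_i\leq2\tilde\beta_{i'}$ whenever $i,i'$ are in the same group.
\end{enumerate}
Its energy density and current are the symmetric matrix valued function and vector field
$$
\Ec=\sum_i\beta_i^2\,\nu_i\nu_i^\top,\qquad\Jc=\sum_i\beta_i^2\,\nabla\phi_i\;\nu_i\nu_i^\top .
$$
\end{definition}

\begin{proposition}\label{p:imitate}
Fix a reservoir on $[0,T]$, and a smooth real function $c(x,t)$, of either sign, which vanishes where $\rho=0$. Let $Y\in C^1([0,T];\Hc^N)\cap C([0,T];D(\Ac)^N)$ have velocity $a$ which is smooth on $\overline B\times[0,T]$. Assume that
\begin{equation}\label{balance}
P:=2c\,aa^\top-\p_t\Ec-\dv\Jc\geq0\quad\text{on }B\times[0,T].
\end{equation}
Then for every $\eta>0$ there is a damping $W\in C_c^\infty(B\times[0,T])$ with
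$$
\nm{U_W(T,0)Y(0)-Y(T)}\leq\int_0^T\nm{Y'-\Ac Y+\Bc_cY}dt+\sum_{t\in\{0,T\}}\Big(2\int_B\tr\Ec(x,t)\,dx\Big)^{1/2}+\eta .
$$
\end{proposition}

\subsection{Proof of Proposition \ref{p:imitate}}
We first choose the damping as a function of $(x,t)$ and of one angle for each of the $n$ indices $i$. We then substitute non-resonant phases for the angles and construct an approximate solution.

\begin{proof}
Let $\delta>0$, and let $\nm{\cdot}_*$ be the norm of $L^2(B\times[0,T]\times\Tb^n)$.

1) \emph{The damping.} Define $\Tc_i\beta=2\p_t\beta+2\nabla\phi_i\cdot\nabla\beta+(\Delta_g\phi_i)\beta$, so that
$$
\beta\,\Tc_i\beta=\p_t(\beta^2)+\dv(\beta^2\nabla\phi_i).
$$
For a profile $p$, to be chosen, put
$$
V=a+\sum_i\beta_i\,p(\theta_i)\nu_i,\qquad G=2ca-\sum_i(\Tc_i\beta_i)\,p(\theta_i)\nu_i .
$$
Then $G\in\Lc$ at each $(x,t)$, and $\av{GV^\top}$ is the matrix $P$ of \eqref{balance}.

The function $\av{|G|^2}$ does not depend on $p$. It vanishes where $\rho=0$, because $\nabla\rho=0$ there. So we can choose $\chi\in C_c^\infty(\{\rho>0\})$, independent of $p$, with $0\leq\chi\leq1$ and $\nm{(1-\chi)G}_*<\delta$.

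We claim that if the height $L$ of $p$ is large, the vectors $a$ and $b_i=\beta_i\nu_i$ satisfy (A1) and (A2) on $\supp\chi\times[0,T]$. Each group has $2d\geq4$ members, which gives (A1). For (A2), fix $i$ and $s$. We cancel $sb_i$ using three other members $l$ of the same group, with coefficients $-s\beta_i/(3\beta_l)$ of size at most $2L/3$. The $\beta_l$ are bounded below on this compact set. So $-a$ is a combination of the $b_l$, $l\neq i$, with coefficients bounded independently of $L$. Adding the two combinations proves the claim. Fix such a profile.

By Lemma \ref{l:average}, at each point of $\supp\chi\times[0,T]$ there is a smooth $w\geq0$ on $\Tb^n$ making $\Pi(2wV)-G$ as small as we wish in $L^2(\Tb^n)$. The same $w$ works at nearby points, and the estimate is preserved by convex combinations. Patching with a partition of unity and multiplying by $\chi$, we obtain a smooth $w(x,t,\theta)\geq0$, compactly supported in $x\in B$, such that
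\begin{equation}\label{resonant}
F:=2wV-G\qquad\text{satisfies}\qquad\nm{\Pi F}_*<2\delta .
\end{equation}

2) \emph{The phases.} For $\kappa\in(0,\infty)^n$ and $k\in\Zb^n$, let $\Phi_k=\sum_ik_i\kappa_i(t-\phi_i)$ and
$$
q_k(x)=(\p_t\Phi_k)^2-|\nabla\Phi_k|^2=\sum_{i,l}k_ik_l\kappa_i\kappa_l\,(1-\nabla\phi_i\cdot\nabla\phi_l).
$$
Call $k$ \emph{mixed} if it has at least two nonzero entries. For almost every $x\in B$ the unit vectors $\nabla\phi_i(x)$ are distinct. At such a point $q_k(x)$ is a nonzero polynomial in $\kappa$, for every mixed $k$. By Fubini's theorem we can fix $\kappa$, with rationally independent entries, such that $q_k\neq0$ almost everywhere in $B$ for every mixed $k$.

For $\lambda\geq1$ set $\theta_i^\lambda=\lambda\kappa_i(t-\phi_i(x))$, and write $f^\lambda(x,t)=f(x,t,\theta^\lambda)$. Since $\p_t\Phi_k$ is a nonzero constant for $k\neq0$, the Riemann--Lebesgue lemma gives
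\begin{equation}\label{equid}
\lim_{\lambda\to\infty}\nm{f^\lambda}_{L^2(B\times[0,T])}=\nm f_*
\end{equation}
for continuous $f$ on $\overline B\times[0,T]\times\Tb^n$.

The function $F-\Pi F$ has only mixed Fourier modes. By \eqref{resonant} and the choice of $\kappa$, there is a real finite sum $\tilde F=\sum F_k(x,t)e^{ik\cdot\theta}$ over mixed $k$, such that $\|F-\tilde F\|_*<3\delta$ and each $F_k$ is smooth and compactly supported in $(B\cap\{q_k\neq0\})\times(0,T)$.

3) \emph{The approximate solution.} Let $\tilde p$ be a periodic primitive of $p$. Define $W=w^\lambda$ and
$$
u=\sum_i\frac{\beta_i}{\lambda\kappa_i}\,\tilde p(\theta_i^\lambda)\,\nu_i+\frac1{\lambda^2}\sum_k\frac{F_k}{q_k}\,e^{i\lambda\Phi_k}.
$$
Since $|\nabla\phi_i|=1$, direct differentiation gives, uniformly on $B\times[0,T]$,
$$
a+\p_tu=V^\lambda+O(\lambda^{-1}),\qquad\Box u=2ca-G^\lambda-\tilde F^\lambda+O(\lambda^{-1}).
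$$
Let $Y_\lambda=Y+(u,\p_tu)$. As $W$ is bounded independently of $\lambda$,
\begin{align*}
Y_\lambda'-\Ac Y_\lambda+\Bc_WY_\lambda&=Y'-\Ac Y+\Bc_cY+\big(0,\ \Box u-2ca+2W(a+\p_tu)\big)\\
&=Y'-\Ac Y+\Bc_cY+\big(0,\ (F-\tilde F)^\lambda+O(\lambda^{-1})\big).
\end{align*}
By \eqref{duhamel}, \eqref{equid} and the Cauchy--Schwarz inequality in $t$,
\begin{equation}\label{approx}
\limsup_{\lambda\to\infty}\nm{U_W(T,0)Y_\lambda(0)-Y_\lambda(T)}\leq\int_0^T\nm{Y'-\Ac Y+\Bc_cY}dt+3\delta\sqrt T .
\end{equation}

It remains to remove the oscillations at $t=0$ and $t=T$. For $i\neq l$ and integers $(k,k')\neq0$, the function $k\kappa_i\phi_i+k'\kappa_l\phi_l$ has no critical point in $B$, since $|k|\kappa_i\neq|k'|\kappa_l$. So for fixed $t$, the product $p(\theta_i^\lambda)p(\theta_l^\lambda)$ tends weakly to $0$, and $p(\theta_i^\lambda)^2$ tends weakly to $1$. Therefore
$$
\lim_{\lambda\to\infty}\nm{(u,\p_tu)(t)}^2=2\int_B\sum_i\beta_i^2|\nu_i|^2\,dx=2\int_B\tr\Ec(x,t)\,dx .
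$$
Since $U_W(T,0)$ is a contraction, the proposition follows from \eqref{approx}, on taking $3\delta\sqrt T<\eta$ and $\lambda$ large.
\end{proof}

\section{Approximation of contractions}\label{s:proofs}
\subsection{Strong approximation: Proof of Theorem \ref{thm:main}}
We construct a trajectory in three stages. A positive damping first absorbs the initial states. The absorbed energy is then redistributed within $B$. Finally, a negative damping emits the target states. Once a reservoir is found for this trajectory, Proposition \ref{p:imitate} replaces the signed damping by a nonnegative one.

\begin{proof}
By density and linearity, we may assume that $v=(v_1,\dots,v_N)$ is an orthonormal family of finite states. Since $\Gamma(Kv)\leq I$, we can approximate $Kv$ by a family $v'$ of finite states with $\Gamma(v')<I$. By Lemma \ref{l:weak} it suffices to find, for each small $\delta>0$, a damping $W\in C_c^\infty(B\times[0,T])$ with
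\begin{equation}\label{goal}
\nm{U_W(T,0)v-v'}\leq C\delta,
\end{equation}
where $C$ does not depend on $\delta$.

Choose a smaller coordinate ball $B_1\Subset B$, and $\rho\in C_c^\infty(B)$ with $0\leq\rho\leq1$ and $\rho=1$ on $B_1$. Choose $0\leq b\in C_c^\infty(B_1)$ with $\int b\,dx=1$.

1) \emph{The trajectory.} For the autonomous damping $b$, we have $U_b(t,0)\to0$ strongly. This classical fact follows from LaSalle's principle and unique continuation for eigenfunctions, see for example \cite{Har85,Leb96}. Let $\Rc(u_0,u_1)=(u_0,-u_1)$. Cutting off $b$ in time, we find $T_1>0$ and a damping $c_0\in C_c^\infty(B_1\times(0,T_1))$, extended by zero, such that
$$
Y^0(t)=U_{c_0}(t,0)v,\qquad Y^1(t)=U_{c_0}(t,0)\Rc v'
$$
have norm at most $\delta$ for $t\geq T_1$. These solutions are smooth, because the data are finite states and $c_0$ is supported away from $\p\Omega$. Call their velocities $a^0$ and $a^1$.

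Let $\tau$ be a large parameter and $T=2T_1+\tau$. Let $\chi(t)$ be smooth, equal to $0$ for $t\leq T_1$ and to $1$ for $t\geq T_1+\tau$, with $0\leq\chi'\leq2/\tau$. Define
$$
c(x,t)=c_0(x,t)-c_0(x,T-t),\qquad Y(t)=(1-\chi(t))\,Y^0(t)+\chi(t)\,\Rc Y^1(T-t).
$$
Time reversal changes the sign of the damping. Hence
\begin{equation}\label{trajectory}
Y(0)=v,\qquad Y(T)=v',\qquad\int_0^T\nm{Y'-\Ac Y+\Bc_cY}dt\leq2\delta .
\end{equation}
Let $a$ be the velocity of $Y$.

2) \emph{The energy balance.} For $k=0,1$, define positive semidefinite matrix functions supported in $B_1$ by
$$
\Ec^k(x)=\int_0^{T_1}2c_0\,a^k(a^k)^\top dt .
$$
The energy identity gives $\int\Ec^kdx=\frac12\big(\Gamma(Y^k(0))-\Gamma(Y^k(T_1))\big)$. So for small $\delta$,
$$
D:=\int(\Ec^0-\Ec^1)\,dx\geq\tfrac12\big(I-\Gamma(v')-\delta^2I\big)\geq0 .
$$
The entries of $\Ec^0-\Ec^1-bD$ lie in $C_c^\infty(B_1)$ and have integral zero. Hence there is a smooth symmetric matrix valued vector field $\Jc^0$, compactly supported in $B_1$, with $\dv\Jc^0=\Ec^0-\Ec^1-bD$. Set
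$$
\tilde\Ec(x,t)=\int_0^t2c\,aa^\top ds-\chi(t)(\Ec^0-\Ec^1).
$$
On $[0,T_1]$ this increases from $0$ to $\Ec^0$. On $[T_1,T_1+\tau]$ it equals $(1-\chi)\Ec^0+\chi\Ec^1$. On the last interval it decreases from $\Ec^1$ to $0$. Thus $0\leq\tilde\Ec\leq\Ec^0+\Ec^1$, and
\begin{equation}\label{balance2}
2c\,aa^\top-\p_t\tilde\Ec-\dv(\chi'\Jc^0)=\chi'\,bD\geq0 .
\end{equation}

3) \emph{The reservoir.} The matrices $\tilde\Ec+\delta^2I$ lie in a compact set of positive definite matrices which does not depend on $\tau$. Let $\nu_\alpha$ and $\gamma_\alpha$ be given by Lemma \ref{l:nash} for this set, and choose a frame for each $\alpha$, with distinct centers. The $\nu_\alpha\nu_\alpha^\top$ span the symmetric matrices, so we can write
$$
\Jc^0=\sum_{\alpha,l}j_{\alpha,l}\,\nabla\phi_{\alpha,l}\;\nu_\alpha\nu_\alpha^\top,\qquad j_{\alpha,l}\in C_c^\infty(B_1).
$$
None of these choices depends on $\tau$. For $i=(\alpha,l,\sigma)$, define $\beta_i=\rho\tilde\beta_i$ by
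$$
\tilde\beta_i^2=\frac1{2d}\,\gamma_\alpha(\tilde\Ec+\delta^2I)+\frac\sigma2\,\chi'j_{\alpha,l}.
$$
The first term is bounded below and depends on $i$ only through $\alpha$, while the second is $O(1/\tau)$. So for large $\tau$ this is a reservoir in the sense of Definition \ref{d:reservoir}. Since $\rho=1$ on $B_1$, its energy density and current are
$$
\Ec=\tilde\Ec+\delta^2\rho^2I,\qquad\Jc=\chi'\Jc^0 .
$$
By \eqref{balance2}, the hypothesis \eqref{balance} holds. At $t=0$ and $t=T$ we have $\tr\Ec=N\delta^2\rho^2$. Proposition \ref{p:imitate} with $\eta=\delta$, together with \eqref{trajectory}, now gives \eqref{goal} with $C=3+2\sqrt{2N\operatorname{vol}(B)}$.
\end{proof}

\subsection{Norm approximation: Proof of Theorem \ref{thm:norm}}\label{s:norm}
We first build a filter, which is nearly of finite rank but nearly isometric on a large subspace. Theorem \ref{thm:main} is then applied before and after the filter. Write $\nm{\cdot}_{\rm ess}$ for the distance to the compact operators.

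\begin{lemma}\label{l:filter}
Let $d\geq2$ and $\p\Omega=\emptyset$, and suppose every geodesic meets $\omega$. For any $N$ and $\delta>0$ there is a damping $W\in C_c^\infty(\omega\times(0,T))$, for some $T$, such that $U=U_W(T,0)$ has $\nm U_{\rm ess}<\delta$, and $\nm{Uv}^2\geq(1-\delta^2)\nm v^2$ on a subspace of dimension $N$.
\end{lemma}
\begin{proof}
By compactness of the unit tangent bundle, there are $T$ and a damping $W_0\in C_c^\infty(\omega\times(0,T))$ with $\Sigma(T)>\log(1/\delta)$. Let $\eta>0$. Let $\Psi\geq0$ be smooth and $\pi$-periodic, with mean $1$ and supported within $\eta$ of $\pi\Zb$. Put $W=W_0(x,t)\Psi(\lambda t)$.

As $\lambda\to\infty$, the integrals of $W$ along geodesics converge uniformly to those of $W_0$, by integration by parts. So Lemma \ref{l:ess} gives $\nm U_{\rm ess}<\delta$ for large $\lambda$. Also $\int_0^T\nm{W(t)}_{L^\infty}dt\leq2T\nm{W_0}_{L^\infty}$ for large $\lambda$.

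Since $d\geq2$, Weyl's law gives arbitrarily large $\lambda$ for which $[\lambda,\lambda+\eta/T]$ contains $N$ frequencies $\lambda_j$, counted with multiplicity. Let $v=(u_0,0)$ with $u_0$ in the span of the corresponding eigenfunctions. On the support of $W$ we have $|\sin(\lambda_jt)|\leq2\eta$, so the velocity of $S(t)v$ has $L^2$ norm at most $2\eta\nm v$ at these times. By \eqref{duhamel},
$$
\nm{Uv-S(T)v}\leq8\eta T\nm{W_0}_{L^\infty}\nm v .
$$
Taking $\eta$ small completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:norm}]
If some geodesic avoids $\omega$, then $\Sigma=0$ for every damping supported in $\omega$. By Lemma \ref{l:ess}, all the propagators have essential norm $1$, so 2) fails.

Now assume 1). It is enough to treat $K$ of finite rank. Write $K=KP$, where $P$ is an orthogonal projection of finite rank $N$. Let $U$ be given by Lemma \ref{l:filter}, and choose a finite rank orthogonal projection $Q$ with $\nm{(I-Q)U}<\delta$.

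By Theorem \ref{thm:main}, there is a propagator $U'$ which approximates an isometry from the range of $P$ onto the subspace in Lemma \ref{l:filter}. So the contraction $F=QUU'$ can be made to satisfy $\nm{Fv}^2\geq(1-4\delta^2)\nm v^2$ for $v$ in the range of $P$. Since $0\leq I-F^*F\leq I$, for such $v$
$$
\nm{(I-F^*F)v}^2\leq\nm v^2-\nm{Fv}^2\leq4\delta^2\nm v^2 .
$$
Taking adjoints, $\nm{P(I-F^*F)}\leq2\delta$. Applying Theorem \ref{thm:main} to the contraction $KF^*$, choose a propagator $U''$ with $\nm{(U''-KF^*)Q}<\delta$. Then
$$
\nm{U''UU'-K}\leq\nm{(I-Q)U}+\nm{(U''-KF^*)F}+\nm{KP(F^*F-I)}\leq4\delta .
$$
Finally, $U''UU'$ is the propagator of the concatenated damping.
\end{proof}

\section{Conditions for uniform stabilization}\label{s:stab}
In this section we use the gaps between windows to steer a solution to a state which the next window damps least. This proves Theorem \ref{thm:windows}. We then apply it to windows which together damp every mode, although each of them nearly misses one.

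\subsection{Sequences of windows: Proof of Theorem \ref{thm:windows}}
\begin{proof}
1) Choose $\e_k\in(0,1)$ with $\prod(1-\e_k)\geq1-\e$. Each $U_k$ is invertible, so $\nm{U_k}>0$. We construct $W$ inductively. Let $v_k\neq0$ be the state at the end of window $k-1$, with $v_1=v$.

There is a state $z$ with $\nm z=\nm{v_k}$ and
\begin{equation}\label{step}
\nm{U_kz}>(1-\e_k)\nm{U_k}\nm{v_k}.
\end{equation}
Leave the damping off for one unit of time. Then use Theorem \ref{thm:main}, with a damping of $C^k$ norm at most $\e/k$, to reach a state $z_k$ so close to $z$ that it also satisfies \eqref{step}. Call the present time $s_k$, apply $W_k$, and let $v_{k+1}=U_kz_k$.

By \eqref{step}, we have $\nm{z_k}\geq(1-\e_k)\nm{v_k}$ and $\nm{v_{k+1}}\geq(1-\e_k)\nm{U_k}\nm{v_k}$. Hence
$$
\nm{U_W(s_{k+1},0)v}=\nm{z_{k+1}}\geq(1-\e)\nm v\prod_{j\leq k}\nm{U_j}.
$$
As the energy is non-increasing, this proves part 1.

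2) The first equivalence follows from part 1 and \eqref{product}. For the second, let $u$ be a solution with damping $W_k$, and $\psi$ the undamped wave with the same data. By \cite[Lemma 3.3]{PS19}, see also \cite{Har89},
$$
\iint W_k|\p_tu|^2\leq\iint W_k|\p_t\psi|^2\leq(1+2T_k\nm{W_k}_{L^\infty})^2\iint W_k|\p_tu|^2 ,
$$
where the integrals are over $\Omega\times[0,T_k]$. The energy lost by $u$ is $2\iint W_k|\p_tu|^2$. So $1-\nm{U_k}^2$ is comparable to $\Oc_k$, uniformly in $k$. Thus $\prod\nm{U_k}=0$ if and only if $\sum\Oc_k=\infty$.
\end{proof}

\subsection{Failure of monotonicity: Proof of Theorem \ref{thm:monotone}}
A damping which does not depend on $x$ preserves each space $\Hc_\lambda$. We begin by constructing such a damping which is effective outside a bounded range of frequencies.

\begin{lemma}\label{l:block}
Let $\Lambda,\delta>0$ and $m\in\mathbb N$. There are a damping $h\in C_c^\infty(0,T)$, for some $T$, and a bounded interval $J\subset(\Lambda,\infty)$, such that
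\begin{enumerate}
\item $\nm h_{C^m}\leq\delta$ and $\nm{U_h(T,0)}\geq1-\delta$,
\item $U_h(T,0)$ has norm at most $1/2$ on $\Hc_\lambda$, for every frequency $\lambda\notin J$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a frequency $\lambda_*>\Lambda$, and $0\leq\zeta\in C_c^\infty(0,1)$ with integral $1$. Take $\Psi$ as in the proof of Lemma \ref{l:filter}, with $\eta=\delta/4$. Let $T=1/\mu$ and
$$
h(t)=\mu\,\zeta(\mu t)\Psi(\lambda_*t),\qquad A(t)=\int_0^th\,ds .
$$
As $\mu\to0$, we have $\nm h_{C^m}\to0$ and $A(T)\to1$, so we may assume $A(T)\leq2$. Let $v=(u_0,0)\in\Hc_{\lambda_*}$. On the support of $h$, the velocity of $S(t)v$ has norm at most $\eta\nm v$. By \eqref{duhamel}, $\nm{U_h(T,0)v-S(T)v}\leq\delta\nm v$. This proves 1).

On $\Hc_0$, if it is present, the propagator is multiplication by $e^{-2A(T)}$. For $\lambda>0$, let $f(t)$ be the coefficient of an eigenfunction in a solution, and put $z=e^{-i\lambda t}(f'+i\lambda f)$. Then $|z|^2$ is proportional to the energy, and
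$$
(e^Az)'=-he^{-2i\lambda t}e^A\,\bar z,\qquad|z'|\leq2h\,|z(0)|.
$$
Integrating by parts gives, with an absolute constant $C$,
$$
|z(T)|\leq\big(e^{-A(T)}+CM_\lambda\big)|z(0)|,\qquad M_\lambda=\sup_t\Big|\int_0^th(s)e^{-2i\lambda s}ds\Big| .
$$
If $0<\lambda<\lambda_*$, then $\Psi(\lambda_*s)e^{-2i\lambda s}$ has a bounded primitive, so $M_\lambda\to0$ as $\mu\to0$. There are finitely many such frequencies and $e^{-1}<1/2$. So we can fix $\mu$ small enough that 2) holds for all $\lambda<\lambda_*$, and $e^{-A(T)}<1/2$. For this fixed $h$, we have $M_\lambda\to0$ as $\lambda\to\infty$. Hence 2) holds with $J=[\lambda_*,\Lambda']$ for large $\Lambda'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:monotone}]
By Lemma \ref{l:block}, choose inductively dampings $h_k$ with disjoint intervals $J_k$, such that $\nm{h_k}_{C^k}\leq1/k$ and their propagators satisfy $\prod\nm{U_k}\geq1-\e/4$. Apply Theorem \ref{thm:windows} to this sequence, with $\e/4$ in place of $\e$. Write the resulting damping as $h+w$, where $h$ is the part in the windows and $w$ is the part in the gaps. The solution it provides has
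$$
E(u,t)\geq(1-\e/4)^4E(u,0)\geq(1-\e)E(u,0),\qquad t\geq0 .
$$

Now consider $h$ alone. In the gaps its propagator acts isometrically on each $\Hc_\lambda$. Each frequency lies in at most one $J_k$. So after $k$ windows the propagator has norm at most $2^{1-k}$ on every $\Hc_\lambda$, and therefore on $\Hc$. Thus $h$ is uniformly stabilizing.
\end{proof}

\section{Examples on flat tori}\label{s:examples}
This section contains two explicit examples, which are independent of Sections \ref{s:weak} to \ref{s:stab}.

\subsection{Linear growth of $\Sigma$ without decay: Proof of Theorem \ref{thm:linear}}
We take a wave concentrated in two thin moving slabs, and damp strongly outside them. Weak pulses, applied just after the velocity vanishes, delay the wave at little cost. The slabs therefore drift relative to the geodesics, and no geodesic can stay in them.

\begin{proof}
Let $r=\e/8$. Let $f$ be a smooth, nonconstant, $1$-periodic function supported in $[-r,r]+\Zb$. The undamped wave $\psi(x,s)=f(x_1-s)+f(x_1+s)$ is $1$-periodic in $s$, and $\p_s\psi=0$ when $s\in\Zb$.

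1) \emph{The damping.} Let $\Theta$ be smooth and nondecreasing, equal to $0$ on $(-\infty,1/2]$ and to $1$ on $[1,\infty)$. For a large $k_0$, put
$$
\delta_k=\frac{\log k}k,\qquad\eta_k=\frac1{(\log k)^3},\qquad\varphi(s)=\sum_{k\geq k_0}\delta_k\,\Theta\Big(\frac{s-k}{\eta_k}\Big).
$$
Define $s=s(t)$ by $t=s+\varphi(s)$, and let $\{s\}$ be its fractional part. Let $\chi$ be smooth and $1$-periodic, with $0\leq\chi\leq1$, equal to $0$ on $[-r,r]$ and to $1$ outside $(-2r,2r)+\Zb$. Set
$$
W_0(t)=\frac{1-s'(t)}{2\{s(t)\}},\qquad W_1(x,t)=\chi(x_1-s(t))\,\chi(x_1+s(t)),\qquad W=W_0+(1-W_0)W_1 .
$$
The function $W_0\geq0$ is supported in the pulses $k+\eta_k/2\leq s\leq k+\eta_k$. On the $k$th pulse its $j$th derivative is $O(\delta_k\eta_k^{-j-2})$, which tends to $0$ as $k\to\infty$. So for large $k_0$, we have $W_1\leq W\leq1$, and all derivatives of $W$ are bounded.

2) \emph{The solution.} Let $Y(t)=(\psi,\p_s\psi)(\cdot,s(t))$, which has constant norm. Since $W_1\p_s\psi=0$,
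$$
Y'-\Ac Y+\Bc_WY=(1-s')\Big(-\p_s\psi,\ \frac{\p_s\psi}{\{s\}}-\p_s^2\psi\Big).
$$
By Taylor's theorem at $s=k$, this has norm at most $C\eta_k(1-s')$ on the $k$th pulse. The integral of $1-s'$ over that pulse is $\delta_k$. By \eqref{duhamel},
$$
\sup_{t\geq0}\nm{U_W(t,0)Y(0)-Y(t)}\leq C\sum_{k\geq k_0}\frac1{k(\log k)^2}.
$$
For large $k_0$, the solution with data $Y(0)$ satisfies the required energy bound.

3) \emph{The geodesics.} Summing the $\delta_k$ gives $t-s(t)=\frac12(\log t)^2+C_0+o(1)$. So along any geodesic, each of the functions $x_1(t)\mp s(t)$ has the form
$$
\xi t+\xi'\pm\tfrac12(\log t)^2+o(1),
$$
where the error does not depend on the geodesic. For each integer $n\neq0$, van der Corput's second derivative test gives, uniformly in $\xi$,
$$
\Big|\int_{T/2}^T\exp\Big(2\pi in\big(\xi t\pm\tfrac12(\log t)^2\big)\Big)dt\Big|\leq\frac{CT}{\sqrt{\log T}} .
$$
By Weyl's criterion both functions are equidistributed modulo $1$, uniformly over geodesics. Each lies in $(-2r,2r)+\Zb$ for at most a fraction $4r+o(1)$ of the times in $[0,T]$. At all other times $W=1$ on the geodesic. Hence $\liminf\Sigma(t)/t\geq1-8r=1-\e$.
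\end{proof}

\subsection{Failure of Theorem \ref{thm:main} in dimension one}\label{s:circle}
On the circle, the functions $f_\pm=\p_xu\pm\p_tu$ satisfy
$$
(\p_t\mp\p_x)f_\pm=W(f_\mp-f_\pm).
$$
Since $W\geq0$, this system preserves nonnegativity, and the pair $(1,1)$ solves it. Hence $\max_\pm\nm{f_\pm(t)}_{L^\infty}$ is non-increasing. An upper bound on this quantity is preserved under limits in $\Hc$. So a smooth state cannot be steered arbitrarily close to a state with the same energy and a larger maximum.

\appendix
\section{Two standard facts}\label{s:appendix}
\subsection{Decomposition of positive definite matrices}
The following device is due to Nash \cite{Nas54}.

\begin{lemma}\label{l:nash}
Let $\mathcal P$ be a nonempty compact set of positive definite symmetric $N\times N$ matrices. There are finitely many nonzero $\nu_\alpha\in\Rb^N$, and smooth positive functions $\gamma_\alpha$ near $\mathcal P$, such that $M=\sum\gamma_\alpha(M)\nu_\alpha\nu_\alpha^\top$ for $M\in\mathcal P$. The $\nu_\alpha\nu_\alpha^\top$ span the symmetric matrices, and the $\nu_\alpha$ span $\Rb^N$.
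\end{lemma}
\begin{proof}
The matrices $\nu\nu^\top$ generate the positive semidefinite cone. By compactness, finitely many of them generate a cone containing $\mathcal P$ in its interior. This gives the spanning properties. Each interior point of this cone is a combination of the generators with all coefficients positive. Using a linear right inverse of $(\gamma_\alpha)\mapsto\sum\gamma_\alpha\nu_\alpha\nu_\alpha^\top$, the coefficients extend smoothly and positively to nearby matrices. Now patch with a partition of unity.
\end{proof}

\subsection{The essential norm of the propagator}
This is the usual high frequency description of damped waves, compare \cite{RT75,Leb96}.

\begin{lemma}\label{l:ess}
If $\p\Omega=\emptyset$ and the damping $W$ is smooth, then $\nm{U_W(T,0)}_{\rm ess}=e^{-\Sigma(T)}$.
\end{lemma}
\begin{proof}
Complexify $\Hc$, let $\Lambda=\sqrt{-\Delta_g}$, and let $\Lambda^{-1}$ be a parametrix. Up to a constant factor, the variables $u_\pm=\p_tu\pm i\Lambda u$ embed $\Hc$ isometrically in $L^2\oplus L^2$, with codimension one. They satisfy
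$$
\p_tu_\pm=\pm i\Lambda u_\pm-W(u_++u_-).
$$
The substitution $u_\pm\mapsto u_\pm\pm\frac i2\Lambda^{-1}Wu_\mp$ is a compact perturbation of the identity, and it decouples the equations up to operators of order $-1$. So modulo compact operators, $U_W(T,0)$ is the direct sum of the propagators of $\pm i\Lambda-W$.

By Egorov's theorem these equal $e^{\pm iT\Lambda}Q_\pm$, where $Q_\pm$ are pseudodifferential operators of order $0$. Their principal symbols are $\exp(-\int_0^TW(\gamma(s),s)ds)$, as functions of the initial data of the geodesic $\gamma$. The essential norm of such an operator is the supremum of the modulus of its principal symbol.
\end{proof}

\end{document}
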